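\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\title{Sharp bounds on multiplicities of spherical spaces over finite fields}
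\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a finite field $k$ and let $X$ be a spherical $G$-space. We prove that every irreducible representation of $G(k)$ occurs in $\C[X(k)]$ with multiplicity at most $c(G,X)$, the number of Borel orbits in $X$ counted with their irreducible equivariant local systems. This bound was known for forms of products of general linear groups. It holds for all $k$, and for every $G$ it cannot be lowered. We also extend the boundedness theorem of Aizenbud--Avni and Shechter to coefficient fields of arbitrary characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a finite field $k=\F_q$ of characteristic $p$, with a Borel subgroup $B$ defined over $k$ and Weyl group $W$. By a \emph{spherical $G$-space} we mean a separated $G$-scheme $X$ of finite type over $k$ on which $B$ has finitely many orbits over $\bar k$. Every spherical variety is one \cite{Knop}. Letting $x$ run over representatives of these orbits, put
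\[
c(G,X)=\sum_x|\Irr(\pi_0(B_x))|,\qquad \tilde c(G,X)=\sum_x|\pi_0(B_x)|.
\]
The two numbers agree when the component groups are abelian. The first is the constant introduced by Aizenbud and Avni \cite{AA19}; see Lemma~\ref{lem:c}. Our main result is the following.

\begin{mainthm}\label{thm:A}
Let $G$ be a connected reductive group over a finite field $k$, and let $X$ be a spherical $G$-space.
\begin{enumerate}
\item For every irreducible complex representation $\rho$ of $G(k)$,
\[\dim\Hom_{G(k)}(\rho,\C[X(k)])\le c(G,X).\]
\item If $G_{\bar k}$ has no simple factor of type $G_2$, then even the sum of these multiplicities over a rational Lusztig series is at most $c(G,X)$.
\item Let $U$ be the unipotent radical of $B$ and $X=G/U$. Over every sufficiently large finite field splitting $G$, equality holds in \textup{(1)} for some $\rho$.
\end{enumerate}
\end{mainthm}

Aizenbud and Avni proved (1) for forms of products of general linear groups, and obtained it with an extra factor $d(G)$ for the other groups of type $A$ \cite[Theorems~2.1.3 and~3.1.4]{AA19}. They conjectured that multiplicities are bounded in all types. Shechter \cite{She} proved this conjecture, with the bound $M\,|W|\,c(G,X)$ for $|k|>N$, where $M$ and $N$ depend on the root system. Theorem~\ref{thm:A} removes the factor $M|W|$ and the condition on $k$. It also holds for twisted multiplicities (Theorem~\ref{thm:twisted}); for symmetric pairs these were bounded in \cite{AA24}. Exact formulas for the periods of Deligne--Lusztig characters were given by Shi \cite{Shi}.

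All of these works concern complex representations. Our second result treats modular ones. Let $r$ be the rank of $G_{\bar k}$ and $\nu$ its number of positive roots.

\begin{mainthm}\label{thm:B}
Let $G$ and $X$ be as above, let $\Lambda$ be an algebraically closed field of characteristic $\ell>0$, and let $\rho$ be a simple $\Lambda G(k)$-module. Then
\[\dim\Hom_{G(k)}(\rho,\Lambda[X(k)])\le 2^r\,5^{\nu}\,\tilde c(G,X).\]
If $\ell=p$, or if $\ell$ divides none of the orders $|G_x(k)|$ for $x\in X(k)$, the bound may be replaced by $c(G,X)$.
\end{mainthm}

Composition multiplicities, by contrast, are unbounded already for $G=X=\Gm$. The two theorems strengthen the main theorem of \cite{She} as follows.

\begin{maincor}\label{cor:C}
Let $G$ be a reductive group scheme over $\Z$ acting on a scheme $X$ of finite type, with $X_{\F_p}$ spherical for all $p$. There is a constant $C$ such that $\dim\Hom(\rho,\Lambda[X(F)])\le C$ for every finite field $F$, every algebraically closed field $\Lambda$ and every simple $\Lambda G(F)$-module $\rho$. For $\Lambda=\C$ one may take $C=\max_p c(G_{\F_p},X_{\F_p})$.
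\end{maincor}

We do not know whether the bound $c(G,X)$ holds in the remaining cases of Theorem~\ref{thm:B}, nor whether groups of type $G_2$ must be excluded in Theorem~\ref{thm:A}(2).

The proof of Theorem~\ref{thm:A} builds on the multiplicity complex and the passage to extensions of $k$ from \cite{AA19}, and on Shechter's idea of pairing with an almost character whose coefficients are positive. Shechter estimates each Deligne--Lusztig character separately. Instead, we use the Springer action to write all their multiplicities in one Lusztig series as traces on a single unitary representation of dimension at most $c(G,X)$. What then matters about a linear combination of these characters is an operator norm in the group algebra of a Weyl group. We find combinations of norm at most $1$ that dominate any given irreducible character.

Theorem~\ref{thm:B} needs a different argument. A theorem of Bonnaf\'e and Rouquier \cite{BR03} embeds $\rho$ in the lowest cohomology group of a Deligne--Lusztig variety. This bounds its multiplicity by a Betti number of a variety fibred over $X$, which we estimate one Borel orbit at a time. The variety is suggested by the view of Deligne--Lusztig theory as a categorical trace \cite{Ete,GRV}, and the estimate uses the familiar reduction to orbits on $\mathbb P^1$, as in \cite{Knop}.

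\subsection{Notation and organization}
Section~\ref{sec:trace} proves the trace formula, and Section~\ref{sec:irr} deduces Theorem~\ref{thm:A}. Section~\ref{sec:mod} proves Theorem~\ref{thm:B} and Corollary~\ref{cor:C}. The required property of families of unipotent characters is proved in Appendix~\ref{app}.

We write $\sigma$ for the Frobenius endomorphism, $k_n=\F_{q^n}$, and $(\cdot,\cdot)$ for the inner product of class functions. Stabilizers carry their reduced structure. For a $G$-scheme $Y$, put $Y_G=\{(g,y):gy=y\}$. Cohomology is taken over $\bar k$. In Sections~\ref{sec:trace} and~\ref{sec:irr} we fix a prime $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\C$.

\section{Multiplicities of Deligne--Lusztig characters as traces}\label{sec:trace}

We begin with two interpretations of $c(G,X)$.

\begin{lem}\label{lem:c}
Let $X$ be a spherical $G$-space.
\begin{enumerate}
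\item Over $\bar k$, the scheme $(X\times G/B)_G$ has pure dimension $\dim G$ and exactly $c(G,X)$ irreducible components.
\item $|B(k_n)\backslash X(k_n)|\le c(G,X)$, with equality if $n$ is sufficiently divisible.
\end{enumerate}
\end{lem}
\begin{proof}
The part of $(X\times G/B)_G$ lying over the $G$-orbit of $(x,B)$ is the bijective image of $G\times^{B_x}B_x$, where $B_x$ acts on itself by conjugation. It has pure dimension $\dim G$, and one component for each conjugacy class of $\pi_0(B_x)$. This gives (1).

By Lang's theorem, a $\sigma^n$-stable $B$-orbit contains a $k_n$-point $x$, and its $B(k_n)$-orbits correspond to the $\sigma^n$-conjugacy classes of $\pi_0(B_x)$. Their number is the number of $\sigma^n$-stable irreducible characters of $\pi_0(B_x)$. This gives (2).
\end{proof}

For the rest of this section let $X=G/H$ be spherical, with $H$ a smooth $k$-subgroup. Fix a $k$-homomorphism $\lambda:H\to A$ to a connected commutative linear algebraic group, and a character $\psi$ of $A(k)$. For $x=aH$ and $g\in G_x$, put $\lambda_x(g)=\lambda(a^{-1}ga)$. This does not depend on $a$, and it defines a $k$-morphism $\tilde\lambda:X_G\to A$. The function
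\[
\chi_{X,\psi}(g)=\sum_{x\in X(k),\ gx=x}\psi(\lambda_x(g))
\]
is the character of $\bigoplus_{x\in G(k)\backslash X(k)}\Ind_{G_x(k)}^{G(k)}(\psi\circ\lambda_x)$. For $\psi=1$ this representation is $\C[X(k)]$.

Let $T$ be any maximal torus of $G$ defined over $k$, and realize $W$ as $N_G(T)/T$. Let $\theta\in\Irr(T(k))$, let $\cL$ be the Kummer local system on $T$ with trace function $\theta$, and let $W_\theta\subseteq W$ be the stabilizer of its isomorphism class over $\bar k$. For $w\in W_\theta$ and $n\ge0$ there is a unique isomorphism $(w\sigma^n)^*\cL\to\cL$ which is the identity on the stalk at $1$. By uniqueness, these isomorphisms are compatible with composition. Let $T_w\subseteq G$ be the twist of $T$ by $w$, identified with $T$ equipped with the Frobenius map $w\sigma$. The trace function of $\cL$ for $w\sigma$ is a character $\theta_w$ of $T_w(k)$.

On the regular semisimple locus we have the Galois covering
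\[\pi:G/T\times T_{\rm rs}\to G_{\rm rs},\qquad (aT,t)\mapsto ata^{-1},\]
with group $W$. Let $\cK$ be the intersection complex on $G$ extending $\pi_*(\overline{\mathbb Q}_\ell\boxtimes\cL)$, placed in degree $0$ on $G_{\rm rs}$. By functoriality, each $w\sigma^n$ as above gives an isomorphism $(\sigma^n)^*\cK\to\cK$, and these are again compatible with composition. We use two known properties of $\cK$.

\begin{theo}[Lusztig, Shoji]\label{thm:LS}
\leavevmode
\begin{enumerate}
\item Let $B'\supseteq T$ be a Borel subgroup defined over $k_n$. Compatibly with $\sigma^n$, the complex $\cK$ is the direct image under $(G/B')_G\to G$ of the pull-back of $\cL$ under the natural map $(G/B')_G\to T$.
\item For $w\in W_\theta$ and $n\ge1$, the trace function of $(w\sigma)^n$ on $\cK$ is the Deligne--Lusztig character $R^G_{T_w}(\theta_w\circ\mathrm{Norm})$ of $G(k_n)$.
\end{enumerate}
\end{theo}

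Part (1) is \cite[Proposition~4.5]{LusIC}. Part (2) is proved in \cite{LusGreen} for large $q$ and in \cite[Theorem~5.5]{Sho} for all $q$; see also \cite{GRV}. No sign appears because we have not shifted $\cK$.

\begin{propo}\label{prop:trace}
There are a unitary representation $V$ of $W_\theta$ with $\dim V\le c(G,X)$ and a unitary operator $\Phi$ on $V$ such that
\[\bigl(R_{T_w}^G(\theta_w),\chi_{X,\psi}\bigr)=\Tr(w\Phi,V)\qquad\text{for all }w\in W_\theta.\]
\end{propo}
\begin{proof}
Put $d=\dim G$. Let $\mathcal A$ be the rank one local system on $A$ attached to $\bar\psi$ by the Lang covering, let $f:X_G\to G$ be the projection, and set
\[H^i=H^i_c(G,\cK\otimes Rf_!\tilde\lambda^*\mathcal A).\]
Both $\sigma$ and $W_\theta$ act on $H^i$. Take $B'$ as in Theorem~\ref{thm:LS}(1). Base change and the projection formula give
\[H^i=H_c^i\bigl((X\times G/B')_G,\cE\bigr),\]
compatibly with a power of $\sigma$, where $\cE$ is a rank one local system of finite order. By Lemma~\ref{lem:c}(1), $H^i=0$ for $i>2d$. The space $H^{2d}$ is a sum of lines indexed by some of the $c(G,X)$ irreducible components, and $q^{-d}\sigma$ has finite order on it. By Deligne's theorem on weights, the eigenvalues of $\sigma$ on $H^i$ have absolute value at most $q^{i/2}$. The last two assertions hold for $w\sigma$ as well, since $(w\sigma)^n=\sigma^n$ for sufficiently divisible $n$.

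Let $V$ be the dual of $H^{2d}$, on which $W_\theta$ acts on the left, and let $\Phi$ be the transpose of $q^{-d}\sigma$. The operator $\Phi$ has finite order and normalizes the image of $W_\theta$. Together they generate a finite group, so they preserve an inner product.

Fix $w$. Let $\varphi(n)$ be the inner product in the statement, formed over $k_n$ with $\theta_w\circ\mathrm{Norm}$ and $\psi\circ\mathrm{Norm}$. It is an integer. By Theorem~\ref{thm:LS}(2) and the trace formula,
\[|G(k_n)|\,\varphi(n)=\sum_i(-1)^i\Tr((w\sigma)^n,H^i).\]
Put $t(n)=\Tr((w\Phi)^n,V)$. Since $|G(k_n)|/q^{nd}\to1$, we get $\varphi(n)-t(n)\to0$. As $\varphi(n)\in\Z$ and $t$ is periodic, $\varphi(n)=t(n)$ for large $n$. Finally, $|G(k_n)|(\varphi(n)-t(n))$ is a finite sum $\sum_j a_j\alpha_j^n$ with distinct $\alpha_j\ne0$. It vanishes for large $n$, so all $a_j$ are zero. Hence $\varphi(1)=t(1)$.
\end{proof}

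\section{Bounds for irreducible characters}\label{sec:irr}

\subsection{Unipotent characters}
Let $L$ be a connected reductive group over $k$, and let $W_L$ be its Weyl group with respect to a maximally split torus. For $w\in W_L$, let $R_w$ be the Deligne--Lusztig character induced from the trivial character of the torus of type $w$. For $h=\sum_w h_ww\in\C[W_L]$, put $R(h)=\sum_w h_wR_w$. Let $\|h\|$ be the largest operator norm of $h$ in a unitary representation of $W_L$. We call $h$ \emph{admissible} if $\|h\|\le1$ and $(R(h),\chi)\ge0$ for all unipotent characters $\chi$ of $L(k)$.

\begin{lem}\label{lem:positive}
For every unipotent character $\chi$ of $L(k)$ there is an admissible $h$ with $(R(h),\chi)\ge1$. If $L_{\bar k}$ has no factor of type $G_2$, one $h$ works for all $\chi$.
\end{lem}

The proof is given in Appendix~\ref{app}.

\subsection{The general case}
We keep the notation $X=G/H$, $\lambda$, $\psi$ of Section~\ref{sec:trace}.

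\begin{theo}\label{thm:twisted}
For every $\rho\in\Irr(G(k))$ we have $(\rho,\chi_{X,\psi})\le c(G,X)$, and in particular $\dim\Hom_{H(k)}(\rho,\psi\circ\lambda)\le c(G,X)$. If $G_{\bar k}$ has no factor of type $G_2$, the sum of $(\rho,\chi_{X,\psi})$ over a rational Lusztig series is at most $c(G,X)$.
\end{theo}
\begin{proof}
Suppose first that $G$ has connected centre. Let $s$ be a semisimple element of the dual group $G^*(k)$, with Lusztig series $\cE(G,s)$. The group $L=C_{G^*}(s)$ is connected, and it has a factor of type $G_2$ only if $G$ does. Choose a maximally split torus $T^*$ of $L$, and a pair $(T,\theta)$ dual to $(T^*,s)$.

Duality identifies $W_L$ with $W_\theta$ \cite[Theorem~5.13]{DL}, in such a way that $(T^*_w,s)$ is dual to $(T_w,\theta_w)$. Depending on conventions this identification is an isomorphism or an anti-isomorphism; both preserve $\|\cdot\|$. Lusztig's Jordan decomposition (\cite[Theorem~4.23]{LusBook}, \cite[Theorem~13.23]{DM}) gives a bijection $J$ from $\cE(G,s)$ to the unipotent characters of $L(k)$, and a sign $\epsilon$ independent of $w$, such that
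\[R_{T_w}^G(\theta_w)=\epsilon\sum_{\rho\in\cE(G,s)}(R_w,J\rho)\,\rho.\]
Let $h$ be admissible. Multiply by $h_w$, sum over $w$, and apply Proposition~\ref{prop:trace}:
\begin{equation}\label{eq:main}
\sum_{\rho\in\cE(G,s)}(R(h),J\rho)\,(\rho,\chi_{X,\psi})=\epsilon\Tr(h\Phi,V)\le\|h\|\dim V\le c(G,X).
\end{equation}
All terms on the left are non-negative, so both assertions follow from Lemma~\ref{lem:positive}.

In general, choose a regular embedding $G\subseteq G'$. Thus $G'$ is connected reductive over $k$ with connected centre, and $G$ contains its derived group. Put $X'=G'/H$. This space maps equivariantly to the torus $G'/G$, with fibre $X$ over $1$. The Borel subgroup $BZ(G')$ acts transitively on $G'/G$ with stabilizer $B$. Its orbits on $X'$ therefore correspond to the $B$-orbits on $X$, with the same stabilizers, and $c(G',X')=c(G,X)$.

By Lang's theorem $G'(k)$ acts transitively on $(G'/G)(k)$, with stabilizer $G(k)$. Hence $\chi_{X',\psi}$ is induced from $\chi_{X,\psi}$, and for $\rho'\in\Irr(G'(k))$,
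\[(\rho',\chi_{X',\psi})=(\rho'|_{G(k)},\chi_{X,\psi}).\]
Each rational Lusztig series of $G(k)$ is the set of constituents of the restrictions of the characters in one series of $G'(k)$ \cite[\S11]{Bon}. So both assertions for $G$ follow from those for $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The set $X(k)$ is the disjoint union of the sets of $k$-points of the $\sigma$-stable $G$-orbits. By Lang's theorem, each such orbit is the bijective image of a space $G/H$ defined over $k$. Since $c(G,X)$ is additive over $G$-orbits, (1) and (2) follow from Theorem~\ref{thm:twisted}.

For (3), the Bruhat decomposition shows that $B$ has $|W|$ orbits on $G/U$, all with connected stabilizers. Thus $c(G,G/U)=|W|$. If $G$ is split and $k$ is large, a split maximal torus has a character $\theta$ with trivial stabilizer in $W$. Then $\Ind_{B(k)}^{G(k)}\theta$ is irreducible, and its space of $U(k)$-invariants has dimension $|W|$.
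\end{proof}

\subsection{A lower bound}
The constant $c(G,X)$ has the right order of magnitude for each individual $X$.

\begin{propo}
Let $X$ be any $G$-variety over $k$. Let $\mu$ be the supremum, over all $n$, of the multiplicities of irreducible representations of $G(k_n)$ in $\C[X(k_n)]$. Then $\mu$ is finite if and only if $X$ is a spherical $G$-space, and in that case
\[c(G,X)/|W|\le\mu\le c(G,X).\]
\end{propo}
\begin{proof}
The representation $\Ind_{B(k_n)}^{G(k_n)}1$ has length at most $|W|$. Pairing it with $\C[X(k_n)]$ gives $|B(k_n)\backslash X(k_n)|\le|W|\mu$. If $B$ has infinitely many orbits, the left side is unbounded. Otherwise apply Lemma~\ref{lem:c}(2) and Theorem~\ref{thm:A}.
\end{proof}

\section{Bounds for modular representations}\label{sec:mod}

In proving Theorem~\ref{thm:B} we may assume $\Lambda=\overline{\F}_\ell$. Put $M=\Lambda[X(k)]$ and
\[m(\rho)=\dim(\rho\otimes M)^{G(k)}=\sum_{x\in G(k)\backslash X(k)}\dim\rho^{G_x(k)}.\]
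Since $m(\rho^*)=\dim\Hom(\rho,M)$, it suffices to bound $m(\rho)$ for simple $\rho$.

We first prove the last assertion of the theorem. If $\ell=p$, all simple $\Lambda B(k)$-modules are one-dimensional. So $\rho$ embeds in $\Ind_{B(k)}^{G(k)}\theta$ for a character $\theta$, and
\[m(\rho)\le\dim(\theta\otimes M)^{B(k)}\le|B(k)\backslash X(k)|\le c(G,X).\]
Suppose instead that $\ell$ divides no $|G_x(k)|$. Then taking $G_x(k)$-invariants is exact and commutes with reduction modulo $\ell$. As $\rho$ is a composition factor of the reduction of an ordinary irreducible representation, Theorem~\ref{thm:A} gives $m(\rho)\le c(G,X)$.

From now on $\ell\neq p$, and $T\subseteq B$ is a maximal torus defined over $k$. We write $l$ for the length function on $W$.

\subsection{Betti numbers}
In this subsection varieties are over $\bar k$ and sheaves are constructible $\Lambda$-sheaves. For a bounded complex $\cF$ on $Y$, put
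\[b(Y,\cF)=\sum_i\dim H^i_c(Y,\cF),\qquad |\cF|=\max_{y\in Y}\sum_i\dim\cH^i(\cF)_y.\]
We write $\chi_c$ for the Euler characteristic with compact supports.

A rank one local system on $Y$ is \emph{Kummer} if it is the pull-back, under a morphism to a torus, of a rank one local system trivialized by a power map of degree prime to $p$. A unit on a product of two irreducible varieties is a product of units on the factors (Rosenlicht). Hence a Kummer system on such a product is an external product of Kummer systems. A connected solvable group $S$ of rank $e$ is, as a variety, the product of $\Gm^e$ and an affine space. So a Kummer system $\cM$ on $S$ comes from $S/R_u(S)$, and $b(S,\cM)\le2^e$.

\begin{lem}\label{lem:orbit}
Let a connected solvable group $S$ act transitively on $O$, let $y\in O$, and put $e=\rk S-\rk S_y$. Let $\cF$ be a sheaf on $O$ whose pull-back under $g\mapsto gy$ is $\cM^{\oplus n}$, with $\cM$ Kummer. Then $\cF$ is a local system, $b(O,\cF)\le2^en$, and $\chi_c(O,\cF)\ge0$.
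\end{lem}
\begin{proof}
Write $S=T_S\ltimes N$ with $N=R_u(S)$. Letting $T_S$ act on $N$ through a suitable power map, we obtain an isogenous group on which $\cM$ is trivial. So we may assume that $\cM$ is trivial. We may also take $O=S/S_y$, since the \'etale topology ignores universal homeomorphisms. Then $\cF$ is a local system which becomes constant on $S/S_y^\circ$. It is therefore the $S$-equivariant local system attached to a representation of $\pi_0(S_y)$.

Consider $f:O\to S/NS_y$, whose target is a torus of dimension $e$. Each fibre has the form $N/N'$, say of dimension $j$. It is covered by the affine space $N/N'^\circ$, on which $\cF$ is constant, and the Galois group of this covering is a $p$-group. The cohomology of the fibre is thus a direct summand of $H^*_c(\A^j,\Lambda^n)$. Hence $Rf_!\cF=\cF'[-2j]$, with $\cF'$ an equivariant local system of rank at most $n$.

The group $\pi_0(NS_y)$ is abelian of order prime to $p$, so $\cF'$ is a successive extension of at most $n$ Kummer systems. Each has total Betti number at most $2^e$. Each has Euler characteristic $0$ if $e>0$, and $1$ if $e=0$.
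\end{proof}

Call a sheaf $\cF$ on a $B$-variety \emph{monodromic} if its pull-back under the action map is isomorphic to $\cM\boxtimes\cF$ for a Kummer system $\cM$ on $B$. By base change, this property is preserved by $R^if_!$ for equivariant $f$. By the remark on products, every Kummer system on an irreducible $B$-variety is monodromic.

The next lemma is the step that passes through a simple reflection. Let $s$ be a simple reflection with root $\alpha$, and put $\iota(a)=u_\alpha(a)\dot s$ for $a\in\A^1$.

\begin{lem}\label{lem:curve}
Let $\cF$ be a bounded complex on $X$ with monodromic cohomology sheaves. Let $y\in X$, and define $\xi:\A^1\to X$ by $\xi(a)=\iota(a)^{-1}y$. Then $b(\A^1,\xi^*\cF)\le5|\cF|$.
\end{lem}
\begin{proof}
Let $P=B\cup BsB$. The map $\iota$ identifies $\A^1$ with the complement of a point in $P/B=\mathbb P^1$. Since $B$ has finitely many orbits on $Py$, the group $P_y$ has finitely many orbits on $\mathbb P^1$. A Borel subgroup $S$ of $P_y^\circ$ therefore acts non-trivially, and has an open orbit $D$ isomorphic to $\A^1$ or $\Gm$. Put $C=D\cap\A^1$. Then $D\setminus C$ has at most one point, and $\A^1\setminus C$ has at most two.

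Choose a section $j:D\to P$ of $P\to\mathbb P^1$, for instance a translate of $\iota$. Put $\delta(z)=j(z)^{-1}y$ and fix $z_0\in D$. For $g\in S$ we have $j(gz_0)=g\,j(z_0)\beta(g)$, with $\beta:S\to B$ a morphism. Hence
\[\delta(gz_0)=\beta(g)^{-1}\delta(z_0).\]
Let $\cH$ be a cohomology sheaf of $\cF$, and let $n=\dim\cH_{\delta(z_0)}$. As $\cH$ is monodromic, the last identity shows that Lemma~\ref{lem:orbit} applies to $\delta^*\cH$. So $\delta^*\cH$ is a local system of rank $n$ with $\chi_c(D,\delta^*\cH)\ge0$, and $\chi_c(C,\delta^*\cH)\ge-n$.

On $C$, the sections $\iota$ and $j$ differ by a morphism to $B$. So $\xi^*\cH$ and $\delta^*\cH$ differ there by tensoring with a Kummer system. This does not change Swan conductors, and the Grothendieck--Ogg--Shafarevich formula gives $\chi_c(C,\xi^*\cH)\ge-n$. Since $H^0_c(C,\xi^*\cH)=0$,
\[b(C,\xi^*\cH)=2\dim H^2_c(C,\xi^*\cH)-\chi_c(C,\xi^*\cH)\le3n.\]
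Summing over the cohomology sheaves gives $b(C,\xi^*\cF)\le3|\cF|$. The points of $\A^1\setminus C$ contribute at most $2|\cF|$.
\end{proof}

For $w\in W$, put
\[Z_w=\{(g,y)\in BwB\times X:\ g\,\sigma(y)=y\}.\]

\begin{propo}\label{prop:betti}
Let $\cL$ be a Kummer system on $BwB$, pulled back to $Z_w$. Then $b(Z_w,\cL)\le2^r5^{l(w)}\tilde c(G,X)$.
\end{propo}
\begin{proof}
For $x\in X$, define $\mu_w:BwB\to X$ by $\mu_w(g)=gx$. The complex $R\mu_{w!}\cL$ has monodromic cohomology sheaves. We claim that
\begin{equation}\label{eq:stalk}
|R\mu_{w!}\cL|\le5^{l(w)}\,2^{\rk B_x}\,|\pi_0(B_x)|.
\end{equation}
For $w=1$, a non-empty fibre is a union of $|\pi_0(B_x)|$ translates of $B_x^\circ$, and the claim is clear. Let $w=sv$ with $l(w)=l(v)+1$. The map $(a,g)\mapsto\iota(a)g$ is an isomorphism $\A^1\times BvB\to BwB$. Under it $\cL$ becomes $\Lambda\boxtimes\cL'$ with $\cL'$ Kummer. The stalk of $R\mu_{w!}\cL$ at $y$ is then $R\Gamma_c(\A^1,\xi^*R\mu_{v!}\cL')$. So \eqref{eq:stalk} follows by induction from Lemma~\ref{lem:curve}.

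Now let $u\in B$ act on $Z_w$ by $(g,y)\mapsto(ug\sigma(u)^{-1},uy)$. The sheaf $\cL$ is monodromic for this action, and the projection $f:Z_w\to X$ is equivariant. The fibre $f^{-1}(y)$ is $\mu_w^{-1}(y)$ for $x=\sigma(y)$. As $B_{\sigma(y)}=\sigma(B_y)$, the stalk of $Rf_!\cL$ at $y$ has total dimension at most $5^{l(w)}2^{\rk B_y}|\pi_0(B_y)|$. Applying Lemma~\ref{lem:orbit} to each $R^if_!\cL$ on the orbit $By$, we get
\[b(f^{-1}(By),\cL)\le2^{r}5^{l(w)}|\pi_0(B_y)|.\]
It remains to sum over the orbits.
\end{proof}

\subsection{Simple modules}
Let
\[\dot Y_w=\{g\in G:g^{-1}\sigma(g)\in U\dot wU\},\qquad Y_w=\dot Y_w/U.\]
The Deligne--Lusztig variety $Y_w$ is smooth of dimension $l(w)$, and it carries commuting actions of $G(k)$ and $T^{w\sigma}$. The complex $C_w=R\Gamma_c(Y_w,\Lambda)$ is a perfect complex of $\Lambda G(k)$-modules.

\begin{theo}[Bonnaf\'e--Rouquier {\cite[\S\S8--9]{BR03}}; see {\cite[Theorem~3.10]{Dud}}]\label{thm:BR}
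Let $\rho$ be a simple $\Lambda G(k)$-module with projective cover $P_\rho$. There is $w$ with $R\Hom(C_w,\rho)\neq0$. If $w$ is minimal in the Bruhat order with this property, then $C_w$ is represented by a bounded complex of projective modules in which $P_\rho$ is a summand of the term of degree $l(w)$ and of no other term.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $w$ of minimal length with $R\Hom(C_w,\rho)\ne0$. By Theorem~\ref{thm:BR}, $P_\rho$ has non-zero coefficient in the class of $C_w$ in the Grothendieck group of projective modules. This class is determined by its ordinary character $\sum_\theta R_{T_w}^G(\theta)$, which depends only on the $\sigma$-conjugacy class of $w$. So $w$ has minimal length in its $\sigma$-conjugacy class. By a theorem of Orlik--Rapoport and He (see \cite[Theorem~A]{BR08}), $Y_w$ is then affine. In particular $H^i_c(Y_w,\Lambda)=0$ for $i<l(w)$.

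Put $Q=H_c^{l(w)}(Y_w,\Lambda)$. Projective $\Lambda G(k)$-modules are injective, and $P_\rho$ is the injective hull of $\rho$. So Theorem~\ref{thm:BR} and the vanishing above give
\[\Hom(\rho,Q)=H^{l(w)}R\Hom(\rho,C_w)\ne0.\]
The abelian group $T^{w\sigma}$ has an eigenvector in this space. Hence $\rho$ embeds in $(Q\otimes\theta)^{T^{w\sigma}}$ for some character $\theta:T^{w\sigma}\to\Lambda^\times$. With $\Delta=G(k)\times T^{w\sigma}$, we obtain
\begin{equation}\label{eq:embed}
m(\rho)\le\dim(Q\otimes M\otimes\theta)^\Delta.
\end{equation}

Consider the map
\[\tilde Z=\dot Y_w\times T\times X(k)\to Z_w,\qquad (g,t,x)\mapsto\bigl((gt)^{-1}\sigma(gt),\,(gt)^{-1}x\bigr).\]
Define $\kappa:BwB\to T$ by $\kappa(ut\dot wu')=t$ for $u,u'\in U$. The displayed map is the pull-back, along $(g,y)\mapsto(g,\kappa(g))$, of the product of the Lang coverings of $(G,\sigma)$ and $(T,w\sigma)$. It is thus a Galois covering with group $\Delta$, where $(a,\tau)\in\Delta$ acts by $(g,t,x)\mapsto(ag\tau^{-1},\tau t,ax)$. The local system $\cL$ on $Z_w$ attached to $1\boxtimes\theta$ comes from a Kummer system on $BwB$.

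The map $\dot Y_w\to Y_w$ is a $U$-torsor. The lowest cohomology group $H^r_c(T,\Lambda)$ of $T$ is one-dimensional, and translations act trivially on it. So $H^i_c(\tilde Z,\Lambda)=0$ for $i<i_0=l(w)+2\nu+r$, and $H_c^{i_0}(\tilde Z,\Lambda)=Q\otimes M$ as a $\Delta$-module. The Hochschild--Serre spectral sequence gives
\[H^{i_0}_c(Z_w,\cL)=(Q\otimes M\otimes\theta)^\Delta.\]
The theorem now follows from \eqref{eq:embed}, Proposition~\ref{prop:betti} and $l(w)\le\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\mathcal B$ be the scheme of Borel subgroups of $G$. For a morphism of finite type between noetherian schemes, the number of irreducible components of the geometric fibres is bounded \cite[9.7.8]{EGA}. Applied to $(X\times\mathcal B)_G\to\operatorname{Spec}\Z$, this bounds $c(G_{\F_p},X_{\F_p})$, and hence the number of Borel orbits. Applied to $(X\times\mathcal B)_G\to X\times\mathcal B$, it bounds the orders $|\pi_0(B_x)|$. So $\tilde c(G_{\F_p},X_{\F_p})$ is bounded as well. Both constants are unchanged by extending $\F_p$, and Theorems~\ref{thm:A} and~\ref{thm:B} apply.
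\end{proof}

\appendix
\section{Positive combinations of almost characters}\label{app}

Here we prove Lemma~\ref{lem:positive}. We write $W$ for $W_L$ and $\nu$ for the number of positive roots of $L$.

\subsection{Reduction to a single family}
The unipotent characters and their multiplicities in the $R_w$ do not change when $L$ is replaced by its adjoint group \cite[Proposition~13.20]{DM}. For a direct product, we take the tensor product of the elements $h$ chosen for the factors. If $L$ is the Weil restriction of $L_0$, then $W$ is a power of $W_{L_0}$, and $R_{(w,1,\dots,1)}$ is the character $R_w$ of $L_0$. We then embed $\C[W_{L_0}]$ in $\C[W]$ through the first factor. Thus we may assume that $L$ is absolutely simple.

Let $\gamma$ be the automorphism of $W$ induced by $\sigma$. Extend each $\gamma$-stable irreducible representation $E$ of $W$ to a unitary representation of $W\rtimes\langle\gamma\rangle$, and put
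\[h_E=\frac1{|W|}\sum_{w\in W}\Tr(w\gamma,E)\,w,\qquad R_E=R(h_E).\]
By Schur orthogonality, $h_E$ acts on $E^*$ as a unitary operator divided by $\dim E$, and it kills the other irreducible representations. Therefore
\begin{equation}\label{eq:norm}
\Bigl\|\sum_Ea_Eh_E\Bigr\|=\max_E\frac{|a_E|}{\dim E}.
\end{equation}

We use the following facts from \cite[Chapter~4]{LusBook}, in particular from Theorem~4.23 there. They hold for all $q$.
\begin{enumerate}
\item The unipotent characters fall into families, indexed by the $\gamma$-stable families of representations of $W$. Each $R_E$ is a combination of the characters in the family of $E$, with coefficients independent of $q$.
\item Each family of $W$ has a finite group $\Gamma$ attached to it, and has one special member. The lowest degree in which the family meets the coinvariant algebra is reached only by the special member, with multiplicity one. Tensoring with $\sgn$ permutes the families.
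\item If $E$ is special, then $|(R_E,\chi)|\ge1/|\Gamma|$ for every $\chi$ in its family.
\item Let $E_0$ be the member of a family such that $E_0\otimes\sgn$ is special. Then $E_0$ is itself special, except in three families of $E_7$ and $E_8$. In those, $|\Gamma|=2$, $\dim E_0\in\{512,4096\}$, and $|(R_{E_0},\chi)|=1/2$ for all $\chi$ in the family.
\end{enumerate}

By (1) and \eqref{eq:norm}, we may treat each family separately and add the results. We need a combination $\sum a_ER_E$ over the family, with $|a_E|\le\dim E$, in which every character of the family has coefficient at least $1$. In type $G_2$ it is enough to have, for each character, such a combination with non-negative coefficients in which that character has coefficient at least $1$.

\subsection{Families with $|\Gamma|\le\dim E_0$}
We first show that the coefficients of $R_{E_0}$ are positive up to a common scalar. The unipotent part of the regular character is $\sum_E\overline{R_E(1)}R_E$ \cite[Proposition~7.5]{DL}, so
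\[\chi(1)=\sum_E\overline{R_E(1)}\,(R_E,\chi),\]
where only the family of $\chi$ contributes. Here $R_E(1)$ is a polynomial in $q$. Its $i$-th coefficient is the trace of $\gamma$ on the $W$-invariants of $E\otimes I_i$, where $I_i$ is the part of degree $i$ of the coinvariant algebra.

Since $I_{\nu-i}\cong I_i\otimes\sgn$ as $W$-modules, (2) shows that $R_{E_0}(1)$ has strictly larger degree than every other $R_E(1)$ in the family, and that its leading coefficient has absolute value $1$. Now let $q$ grow. As $\chi(1)>0$, there is $\zeta$ with $|\zeta|=1$ such that $(\zeta R_{E_0},\chi)\ge0$ for all $\chi$ in the family. By (3) and (4), these coefficients are at least $1/|\Gamma|$.

Thus $\zeta(\dim E_0)R_{E_0}$ is the required combination whenever $|\Gamma|\le\dim E_0$. We check that this inequality fails for only two families. By (4), we may assume that $E_0$ is special and that $\Gamma\ne1$.

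\emph{Classical types.} In type $A$ the group $\Gamma$ is trivial. In types $B$, $C$, $D$ we have $|\Gamma|=2^d$, where the symbol of $E_0$ has $2d+1$ or $2d+2$ entries that occur in only one row. As the symbol is special, these entries alternate between the rows. Let $z_0<\dots<z_{2d}$ be the first $2d+1$ of them. The row containing $z_{2d}$ misses $z_1,z_3,\dots,z_{2d-1}$. The other row contains $z_{2d-1}$ and misses $z_0,z_2,\dots,z_{2d-2}$.

The largest part of the partition encoded by a row is the number of non-negative integers missing below its largest entry. So both partitions $\alpha,\beta$ labelling $E_0$ have size at least $d$, and they are distinct in type $D$. Hence
\[\dim E_0\ge\binom{|\alpha|+|\beta|}{|\alpha|}\ge\binom{2d}{d}\ge2^d.\]

\emph{Exceptional types.} We use the tables in \cite[Chapter~4]{LusBook} or \cite[Chapter~13]{Car}. If $|\Gamma|=2$, then $\dim E_0\ge2$. If $\Gamma=\mathfrak S_3$, then $\dim E_0$ is $80$, $315$, $1400$ in types $E_6$, $E_7$, $E_8$ respectively. If $\Gamma=\mathfrak S_5$, then $\dim E_0=4480$. There remain the family with $\Gamma=\mathfrak S_4$ in $F_4$ and the family with $\Gamma=\mathfrak S_3$ in $G_2$.

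\subsection{The two remaining families}
These groups are split. The characters in the family are labelled by pairs $(g,\tau)$, with $g\in\Gamma$ up to conjugacy and $\tau\in\Irr(C_\Gamma(g))$. Their coefficients in the $R_E$ are given by Lusztig's Fourier matrix. In particular, if $E$ has the label $(1,\eta)$, then $(g,\tau)$ occurs in $R_E$ with coefficient $\tau(1)\eta(g)/|C_\Gamma(g)|$. From now on $\eta$ is the irreducible character of $\Gamma$ of degree $2$. We name the representations of $W$ as in \cite{Car}, so that the first subscript is the dimension.

\emph{Type $F_4$.} The labels $(1,1)$ and $(1,\eta)$ belong to $\phi_{12,4}$ and $\phi''_{6,6}$. The coefficient of $(g,\tau)$ in $12R_{\phi_{12,4}}+6R_{\phi''_{6,6}}$ is $\tau(1)(12+6\eta(g))/|C_\Gamma(g)|$. The table shows that it is at least $1$.
\[
\begin{array}{c|ccccc}
g&1&(12)&(12)(34)&(123)&(1234)\\\hline
12+6\eta(g)&24&12&24&6&12\\
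|C_\Gamma(g)|&24&4&8&3&4
\end{array}
\]

\emph{Type $G_2$.} The labels $(1,1)$, $(1,\eta)$, $(g_3,1)$ belong to $\phi_{2,1}$, $\phi'_{1,3}$, $\phi''_{1,3}$. The relevant rows of the Fourier matrix are
\[
\begin{array}{c|cccccccc}
&(1,1)&(1,\eta)&(1,\varepsilon)&(g_2,1)&(g_2,\varepsilon)&(g_3,1)&(g_3,\omega)&(g_3,\omega^2)\\\hline
6R_{\phi_{2,1}}&1&2&1&3&3&2&2&2\\
6R_{\phi'_{1,3}}&2&4&2&0&0&-2&-2&-2\\
6R_{\phi''_{1,3}}&2&-2&2&0&0&4&-2&-2
\end{array}
\]
So $2R_{\phi_{2,1}}+R_{\phi'_{1,3}}+R_{\phi''_{1,3}}$ is the sum of the first six characters, and $2R_{\phi_{2,1}}-R_{\phi'_{1,3}}$ is the sum of the last five. Both satisfy $|a_E|\le\dim E$, and together they cover the family. This completes the proof of Lemma~\ref{lem:positive}.\qed

\begin{thebibliography}{99}
\bibitem{AA19} A. Aizenbud and N. Avni, \emph{Bounds on multiplicities of spherical spaces over finite fields}, J. Pure Appl. Algebra 223 (2019); arXiv:1609.07456.
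\bibitem{AA24} A. Aizenbud and N. Avni, \emph{Bounds on multiplicities of symmetric pairs of finite groups}, Forum Math. Sigma 12 (2024); arXiv:2202.12217.
\bibitem{Bon} C. Bonnaf\'e, \emph{Sur les caract\`eres des groupes r\'eductifs finis \`a centre non connexe: applications aux groupes sp\'eciaux lin\'eaires et unitaires}, Ast\'erisque 306 (2006).
\bibitem{BR03} C. Bonnaf\'e and R. Rouquier, \emph{Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig}, Publ. Math. IH\'ES 97 (2003), 1--59.
\bibitem{BR08} C. Bonnaf\'e and R. Rouquier, \emph{Affineness of Deligne--Lusztig varieties for minimal length elements}, J. Algebra 320 (2008); arXiv:0708.1246.
\bibitem{Car} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.
\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.
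\bibitem{DM} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, Cambridge University Press, 1991.
\bibitem{Dud} O. Dudas, \emph{Lectures on modular Deligne--Lusztig theory}, arXiv:1705.08234.
\bibitem{Ete} A. Eteve, \emph{Jordan decomposition, categorical traces and Deligne--Lusztig theory}, arXiv:2501.04113.
\bibitem{GRV} D. Gaitsgory, N. Rozenblyum and Y. Varshavsky, \emph{Applications of (higher) categorical trace II: Deligne--Lusztig theory}, arXiv:2603.26957.
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).
\bibitem{Knop} F. Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. 70 (1995), 285--309.
\bibitem{LusBook} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton University Press, 1984.
\bibitem{LusIC} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984), 205--272.
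\bibitem{LusGreen} G. Lusztig, \emph{Green functions and character sheaves}, Ann. of Math. 131 (1990), 355--408.
\bibitem{She} S. Shechter, \emph{Bounds on multiplicities of spherical spaces over finite fields -- the general case}, arXiv:1912.03694.
\bibitem{Shi} F. Shi, \emph{Periods of Deligne--Lusztig characters associated to spherical varieties}, arXiv:2409.16853.
\bibitem{Sho} T. Shoji, \emph{Character sheaves and almost characters of reductive groups, II}, Adv. Math. 111 (1995), 314--354.
\end{thebibliography}

\end{document}
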